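\documentclass[aps,preprint,nofootinbib,tightenlines]{revtex4}
\usepackage{amsmath,bm}
\renewcommand{\Im}{{\rm Im}\,}
\renewcommand{\Re}{{\rm Re}\,}

\begin{document}

\title{Universal Bounds on Inelastic Two-Body Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inelastic 2-body loss rate of atoms with a complex scattering length $a$ is proportional to the contact, which is not known for a dense gas out of equilibrium. We extend this universal relation to an exact relation for the full distribution of the number of lost atoms, and we use it to eliminate the contact. If one species starts as an ideal Fermi gas or a condensate, the mean number of lost pairs cannot exceed $K_*\int dt\,d^3r\,n_1n_2$, where $K_*=4\pi\hbar/[\mu\,\Im(1/a)]$ and $n_1$ is the unperturbed density of that species. All factorial moments are bounded by those of a Poisson distribution. We also obtain a lower bound on the loss, and an upper bound for arbitrary correlated initial states of fermions. The bounds hold at any density, for any masses, and for any time dependence of $\Re(1/a)$, and they do not depend on the ultraviolet cutoff. A direct calculation with controlled errors shows that $K_*$ is optimal.
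\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Many properties of atoms with short-range interactions are controlled by the contact $C$, which sets the probability for two atoms to be very close together \cite{Tan}. One of them is the rate of deeply inelastic collisions. Such collisions give the inverse scattering length $\gamma=1/a$ a positive imaginary part, and atoms of types 1 and 2 with reduced mass $\mu$ disappear at the rate
\begin{equation}
\frac{d}{dt}N_\sigma=-\frac{\hbar}{4\pi\mu}\,\Im\gamma\;C .
\label{BH}
\end{equation}
This relation goes back to Tan and to Braaten and Platter \cite{BP}. Braaten and Hammer obtained it as the first term of an operator product expansion \cite{BH}. Braaten, Hammer, and Lepage then derived it, with no further terms, from a Lindblad equation \cite{BHL}. It has been extended to reactive molecules \cite{He}, and the zero-range limit of the Lindblad equation was formulated in Ref.~\cite{Wang}.

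Equation~(\ref{BH}) does not say how many atoms are lost, because $C$ must be evaluated in the state that the loss itself produces. Closed results have relied on approximations. In a dilute gas, pairs with relative wavenumber $k$ are lost with the rate coefficient \cite{BH}
\begin{equation}
K(k)=\frac{4\pi\hbar}{\mu}\,\frac{\Im\gamma}{|\gamma+ik|^2}
\;\le\; K_*\equiv\frac{4\pi\hbar}{\mu\,\Im\gamma}.
\label{Kstar}
\end{equation}
This coefficient enters recent kinetic theories \cite{HM,Mikheev}. Condensates have been treated with Bogoliubov theory \cite{Liu} and with truncated equations of motion \cite{JM}, and fluctuations of the loss have been studied for weak dissipation \cite{ZTK}. In a dense gas, pairing, Bose enhancement, and the formation of clusters can all increase the contact. One might therefore expect that the 2-body maximum $K_*$ can be exceeded.

In this paper, we show that it cannot be exceeded by the accumulated loss. Let there initially be $N_2$ atoms of type 2, with either statistics and in any state. Let the atoms of type 1 have no interactions with each other, and let them start as an ideal Fermi gas at any temperature or as a pure condensate. We denote by $\nu(\bm r,t)$ the density they would have if type 2 were absent, and by $n_2(\bm r,t)$ the true density of type 2. The number $\hat L$ of pairs lost by time $t$ has a mean $L$ that satisfies
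\begin{equation}
L\;\le\;Y\equiv\int_0^t\!dt'\,K_*\!\int\! d^3r\;\nu\,n_2 .
\label{upper}
\end{equation}
Its factorial moments satisfy, for every $j\ge1$,
\begin{equation}
\big\langle \hat L(\hat L-1)\cdots(\hat L-j+1)\big\rangle\le\bar Y^{\,j},
\qquad
\bar Y\equiv N_2\int_0^t\!dt'\,K_*\max_{\bm r}\nu .
\label{moments}
\end{equation}
If $N_h$ is the mean number of atoms missing from the freely evolving Fermi sea or condensate, whether lost or scattered, we also have
\begin{equation}
L\;\ge\;N_h^2/Y .
\label{lower}
\end{equation}
The scattering length and the trapping potentials may depend on time. There is no small parameter, and no assumption of thermalization. These bounds follow from a generalization of Eq.~(\ref{BH}) that is given in Eq.~(\ref{master}).

The derivation combines two known ideas. One is the use of the optical theorem to bound the absorption of a linear wave. In optics, it gives limits proportional to $|\chi|^2/\Im\chi$, where $\chi$ is the susceptibility \cite{Miller}. The other is the counting of particles outside a condensate or Fermi sea, which is used in derivations of mean-field equations \cite{counting}. To our knowledge, Eqs.~(\ref{upper})--(\ref{lower}) and (\ref{master}) are new.

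\section{Inelastic two-body loss}
\label{sec:loss}

We set $\hbar=1$ until Section~\ref{sec:apps}. We put the fields $\psi_1$ and $\psi_2$ on a finite periodic cubic lattice with spacing $b$, so $\int d^3r$ stands for $b^3\sum_{\bm r}$. The particle numbers are bounded, and the Hilbert space is finite dimensional. With $A=\psi_2\psi_1$, the Lindblad equation of Ref.~\cite{BHL} is
\begin{equation}
\frac{d\rho}{dt}=-i\big(H_{\rm eff}\rho-\rho H_{\rm eff}^\dagger\big)
-2\,\Im g\int\! d^3r\,A\rho A^\dagger,
\qquad
H_{\rm eff}=H_1+H_2+g\!\int\! d^3r\,A^\dagger A .
\label{Lindblad}
\end{equation}
The Hermitian 1-body operator $H_1$ is the kinetic and trapping energy of type 1. The Hermitian operator $H_2$ acts only on type 2 and conserves its number, but it is otherwise arbitrary.

The bare coupling constant is fixed by the 2-body problem \cite{WC}:
\begin{equation}
\frac1g=\frac{\mu\gamma}{2\pi}-\Pi_\infty,
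\qquad
\Pi_\infty=\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,\frac{1}{\epsilon_1(\bm k)+\epsilon_2(\bm k)},
\label{g}
\end{equation}
where $\epsilon_\sigma$ are the dispersion relations. The constant $\Pi_\infty$ diverges as $b\to0$, but it is real. Thus
\begin{equation}
\Im(1/g)=2/K_*
\label{Img}
\end{equation}
for every $b$. This is the only property of $g$ used in Section~\ref{sec:derivation}. The results there hold equally with a momentum cutoff, and they carry over to any zero-range limit, including cases with an Efimov effect.

In terms of the pair field $\Phi=gA$, the contact is $C=4\mu^2\int d^3r\,\langle\Phi^\dagger\Phi\rangle$. For any operator $O$, Eq.~(\ref{Lindblad}) gives
\begin{equation}
\frac{d}{dt}\langle O\rangle
=\big\langle\partial_tO+i[H_1+H_2,O]\big\rangle
+\int\! d^3r\,\big\langle i\Phi^\dagger[A,O]-i[O,A^\dagger]\Phi\big\rangle .
\label{eom}
\end{equation}
The terms proportional to $A^\dagger OA$ have cancelled, because $i(g^*-g)=2\,\Im g$.

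\section{Derivation of the Universal Bounds}
\label{sec:derivation}

In this section, we first introduce operators that count lost and scattered atoms. We then derive an exact relation for their generating function and extract the bounds from it.

\subsection{Counting operators}
\label{sec:count}

Let $P(t)$ be a projector on 1-particle states of type 1 that evolves according to $H_1$. We define
\begin{equation}
\varphi_1=P\psi_1,\qquad B=\psi_2\varphi_1,\qquad
\hat L=N_2-\hat N_2,\qquad
\hat X=\int\! d^3r\,\psi_1^\dagger(1-P)\psi_1 .
\end{equation}
The operator $\hat X$ counts the atoms of type 1 outside the range of $P$, and we write $X=\langle\hat X\rangle$. The operators $\hat L$ and $\hat X$ commute, and the first term in Eq.~(\ref{eom}) vanishes for any function of them.

We will use the operator inequality
\begin{equation}
\varphi_1^\dagger\varphi_1(\bm r)\le\nu(\bm r,t).
\label{Pauli}
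\end{equation}
For fermions it holds with $\nu=P(\bm r,\bm r)$, since $\{\varphi_1,\varphi_1^\dagger\}=P(\bm r,\bm r)$. For at most $N_1$ bosons and $P=|u\rangle\langle u|$, it holds with $\nu=N_1|u(\bm r,t)|^2$. If the initial state is a Slater determinant or a condensate, we let $P$ project on its occupied orbitals. Then $\hat X=0$ initially, and $\nu$ is the unperturbed density.

A grand canonical ideal Fermi gas, with orbitals $u_\alpha$ and occupation probabilities $f_\alpha$, is reduced to this case by the usual doubling \cite{AW}. We add inert modes $\tilde u_\alpha$ of type 1, which appear neither in $H_{\rm eff}$ nor in $A$, and we fill the orbitals $\sqrt{f_\alpha}\,u_\alpha+\sqrt{1-f_\alpha}\,\tilde u_\alpha$. The physical modes are then in the required state, and their evolution is unchanged. We let $P$ project on the filled orbitals and include the inert modes in $\hat X$. Again $\hat X=0$ initially, and $\nu=\sum_\alpha f_\alpha|u_\alpha(\bm r,t)|^2$ is the unperturbed density.

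\subsection{Generating function}

Consider the operators
\begin{equation}
O=(1+x)^{\hat L}(1+2x)^{\hat X},\qquad \tilde O=O/(1+x),
\end{equation}
where $x$ is a real variable. The operator $B$ raises $\hat L$ by 1 and leaves $\hat X$ unchanged. The operator $A-B$ raises $\hat L$ by 1 and lowers $\hat X$ by 1. Therefore
\begin{equation}
BO=\tilde OB,\qquad (A-B)O=(1+2x)\tilde O(A-B),\qquad OA=(1+x)\tilde OA .
\label{shift}
\end{equation}
These combine to give $[A,O]=x\,\tilde O(A-2B)$. Inserting this into Eq.~(\ref{eom}) and using Eq.~(\ref{Img}), we get
\begin{equation}
\frac{d}{dt}\langle O\rangle=x\int\! d^3r\,\Big\langle
-\frac{4}{K_*}\Phi^\dagger\tilde O\Phi-2i\Phi^\dagger\tilde OB+2iB^\dagger\tilde O\Phi\Big\rangle .
\end{equation}
We complete the square with $D=\Phi+iK_*B/2$ and use $B^\dagger\tilde OB=B^\dagger B\,O$. The result is
\begin{equation}
\frac{d}{dt}\langle O\rangle=x\int\! d^3r\,\Big\langle
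K_*\,B^\dagger B\,O-\frac{4}{K_*}\,D^\dagger\tilde OD\Big\rangle .
\label{master}
\end{equation}
This is the generalized universal relation. It is exact for every state and every $P$. For $P=1$, its term of order $x$ reduces to Eq.~(\ref{BH}). For other choices of $P$, the singular field $\Phi$ appears only in a term with a definite sign.

\subsection{Particle loss}

Since $[A,\hat L]=-A$ and $[A,\hat L+\hat X]=-B$, Eq.~(\ref{eom}) gives
\begin{equation}
\frac{dL}{dt}=\frac{4}{K_*}\int\! d^3r\,\langle\Phi^\dagger\Phi\rangle,
\qquad
\frac{d}{dt}(L+X)=-2\,\Im\!\int\! d^3r\,\langle B^\dagger\Phi\rangle .
\label{two}
\end{equation}
The first equation is Eq.~(\ref{BH}). The second plays the role of an optical theorem for the many-body system. The operator $B^\dagger B$ is the product of the commuting positive operators $\varphi_1^\dagger\varphi_1$ and $\hat n_2=\psi_2^\dagger\psi_2$, so $\langle B^\dagger B\rangle\le\nu n_2$. The Cauchy--Schwarz inequality then gives
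\begin{equation}
\frac{d}{dt}(L+X)\le\Big(\frac{dL}{dt}\Big)^{1/2}\Big(\frac{dY}{dt}\Big)^{1/2}.
\label{diff}
\end{equation}
Integrating over time and applying the same inequality again, we obtain
\begin{equation}
N_h\equiv L+X(t)-X(0)\le\sqrt{LY}.
\label{main}
\end{equation}
The left side is the decrease in the number of atoms in the range of $P$. If $X(0)=0$, we have $L\le N_h\le\sqrt{LY}$. This proves Eqs.~(\ref{upper}) and (\ref{lower}), and also $N_h\le Y$.

For constant $\Im\gamma$, Eqs.~(\ref{BH}) and (\ref{upper}) give a bound on the contact itself:
\begin{equation}
\int_0^t\!dt'\,C\le\Big(\frac{4\pi}{\Im\gamma}\Big)^2\int_0^t\!dt'\!\int\! d^3r\;\nu\,n_2 .
\label{contact}
\end{equation}

\subsection{Fluctuations of the loss}

We expand $O=\sum_jx^jO_j$. Each $O_j$ is a positive operator, and $O_j\ge\binom{\hat L}{j}$. In the last term of Eq.~(\ref{master}), $\tilde O$ acts on states from which $D$ has removed a pair, so $\hat L\ge1$. On those states, $\tilde O=(1+x)^{\hat L-1}(1+2x)^{\hat X}$ is a polynomial in $x$ with nonnegative coefficients. That term therefore makes a nonpositive contribution at every order in $x$.

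The positive operators $\varphi_1^\dagger\varphi_1$, $\hat n_2$, and $O_{j-1}$ commute with each other. Using Eq.~(\ref{Pauli}) and $\hat N_2\le N_2$, the coefficient of $x^j$ in Eq.~(\ref{master}) gives
\begin{equation}
\frac{d}{dt}\langle O_j\rangle
\le K_*\!\int\! d^3r\,\nu\,\langle\hat n_2O_{j-1}\rangle
\le\frac{d\bar Y}{dt}\,\langle O_{j-1}\rangle .
\end{equation}
We have $O_0=1$. If $\hat X=0$ initially, then $\langle O_j\rangle=0$ at $t=0$ for $j\ge1$. By induction, $\langle O_j\rangle\le\bar Y^j/j!$, which proves Eq.~(\ref{moments}).

Summing over $j$, we get $\langle(1+x)^{\hat L}\rangle\le e^{x\bar Y}$ for $x\ge0$. Markov's inequality with $1+x=\ell/\bar Y$ then gives
\begin{equation}
{\rm Prob}\big(\hat L\ge\ell\big)\le e^{-\bar Y}\big(e\bar Y/\ell\big)^{\ell},\qquad \ell\ge\bar Y .
\label{tail}
\end{equation}
Exceeding $\bar Y$ by a fixed factor is thus exponentially unlikely in the size of the system.

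\section{Direct Calculation of the Loss}
\label{sec:direct}

In this section, we calculate the loss from a Fermi sea with an error that is uniform in the lattice spacing. The leading term is the familiar dilute-gas result. The error estimate is needed to show that $K_*$ is optimal in the zero-range limit.

We take two types of fermions with $m_1=m_2=1$ in a periodic cube of volume $V$. The scattering length is constant, and $H_1+H_2$ is the kinetic energy $T$, with $\epsilon(\bm k)=b^{-2}\sum_i(1-\cos k_ib)$. Both types initially fill the same closed-shell Fermi sea of $N$ modes, whose projector is $P$. We define
\begin{equation}
n=N/V,\quad E=n^{2/3},\quad M=nNt,\quad \kappa=K_*n/E,\quad \tau=K_*nt .
\end{equation}
The symbol $c$ denotes numerical constants that are independent of $a$, $b$, $V$, $N$, and $t$. We will show that
\begin{equation}
\big|L-K(0)M\big|\le c\,\tau^{1/8}K_*M
\qquad\text{if}\quad Et\ge1,\quad\tau\le1,\quad\sqrt N\kappa\le1 .
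\label{sharp}
\end{equation}

\subsection{Equation for the pair field}

We use the notation $(U,U')=\int_0^tdt'\int d^3r\,\langle U^\dagger U'\rangle$ and $\|U\|^2=(U,U)$. Let $h_\sigma=L+X_\sigma$ be the number of holes of type $\sigma$. Applying Section~\ref{sec:derivation} to each type, we have
\begin{equation}
\|\Phi\|\le\tfrac12K_*\sqrt M,\qquad X_\sigma\le h_\sigma\le\tau N .
\label{apriori}
\end{equation}

Let $p_s(\bm r)$ be the kernel of $e^{-s\epsilon}$. It is positive and largest at $\bm r=0$, and it satisfies $\int d^3r\,p_s=1$ and $\int d^3r\,r^2p_s\le3s$. For $s\le2/E\le2V^{2/3}$, a Gaussian bound on the mode sum gives $p_s(0)\le cs^{-3/2}$. In the same range, $p_s(0)$ exceeds its value on the infinite lattice by at most $c/V$.\footnote{This follows from the method of images. The 1-dimensional kernel on the infinite lattice decreases with the distance $y$ and has second moment $s$, so it is at most $3s/(2y^3)$.}

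The smeared field $\psi_\sigma^s=e^{-s\epsilon}\psi_\sigma$ has operator norm $p_{2s}(0)^{1/2}\le cs^{-3/4}$, and $\varphi_\sigma=P\psi_\sigma$ has operator norm $\sqrt n$. We define
\begin{equation}
B_0=\varphi_2\varphi_1,\qquad A^s=\psi_2^s\psi_1^s,\qquad
Z=\int_0^{s_0}\!ds\,A^s,\qquad s_0=\delta/E,\qquad\delta=\sqrt\tau .
\end{equation}

For operators $U$ and $U'$ that annihilate a pair, Eq.~(\ref{eom}) becomes $d\langle U^\dagger U'\rangle/dt=\langle\dot U^\dagger U'+U^\dagger\dot U'\rangle$, where
\begin{equation}
i\dot U\equiv[U,T]+\int\! d^3r'\,[U,A^\dagger(\bm r')]\,\Phi(\bm r').
\end{equation}
If $U=(w\psi_2)(w\psi_1)$ with a real even kernel $w$, the anticommutation relations give
\begin{equation}
[U(\bm r),A^\dagger(\bm r')]=w(\bm r-\bm r')^2
-w(\bm r-\bm r')\sum_\sigma\psi_\sigma^\dagger(\bm r')\,(w\psi_\sigma)(\bm r).
\label{comm}
\end{equation}
We apply this to $Z$, using $[Z,T]=A-A^{s_0}$. With $G=4\pi a$, Eq.~(\ref{g}) reads $A=\Phi/G-\Pi_\infty\Phi$. We obtain the exact identity
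\begin{equation}
\Phi/G=A^{s_0}+W+(\Pi_\infty\Phi-\Pi*\Phi)+i\dot Z,
\label{pair}
\end{equation}
where $*$ denotes convolution, $\Pi(\bm r)=\int_0^{s_0}ds\,p_s(\bm r)^2$, and
\begin{equation}
W(\bm r)=\sum_\sigma\int_0^{s_0}\!ds\int\! d^3r'\,p_s(\bm r-\bm r')\,
\psi_\sigma^\dagger(\bm r')\,\psi_\sigma^s(\bm r)\,\Phi(\bm r').
\end{equation}

\subsection{Estimates of the four terms}

We take the inner product of $B_0$ with each term in Eq.~(\ref{pair}). We repeatedly use $\kappa\le\tau$ and the fact that the occupied modes have $k^2\le cE$.

{\it First term.} We have $\varphi_\sigma^\dagger\varphi_\sigma=n-\varphi_\sigma\varphi_\sigma^\dagger$ and $\int d^3r\,\langle\varphi_\sigma\varphi_\sigma^\dagger\rangle=h_\sigma$. It follows that $(1-2\tau)M\le\|B_0\|^2\le M$. Summing separately over modes inside and outside the Fermi sea gives $\|\psi_\sigma^{s_0}-\varphi_\sigma\|^2\le(c\delta^2+\tau)Nt$. Writing
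\[
A^{s_0}-B_0=\psi_2^{s_0}(\psi_1^{s_0}-\varphi_1)-\varphi_1(\psi_2^{s_0}-\varphi_2),
\]
we get $\|A^{s_0}-B_0\|\le c\delta^{-3/4}\sqrt{\tau M}$. Thus
\begin{equation}
|(B_0,A^{s_0})-M|\le c\,\delta^{1/4}M .
\end{equation}

{\it Second term.} At fixed $s$, we apply the Cauchy--Schwarz inequality with weight $p_s(\bm r-\bm r')$ to $\psi_\sigma(\bm r')B_0(\bm r)$ and $\psi_\sigma^s(\bm r)\Phi(\bm r')$. The two factors are at most $n\sqrt{Nt}$ and $cs^{-3/4}\|\Phi\|$. Integrating over $s$, we get
\begin{equation}
|(B_0,W)|\le c\,n\sqrt{Nt}\,s_0^{1/4}\|\Phi\|\le c\,\kappa\,\delta^{1/4}M .
\end{equation}

{\it Third term.} The operator $B_0$ contains only momenta with $q^2\le cE$. The constant $\Pi_\infty$ is $\int_0^\infty ds\,p_{2s}(0)$ evaluated on the infinite lattice. The Fourier transform of $\Pi$ differs from it by at most
\[
c\big(s_0^{-1/2}+s_0/V+q^2s_0^{1/2}\big)\le cs_0^{-1/2}.
\]
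The three contributions come from $s>s_0$, from the finite volume, and from $1-\cos\bm q\cdot\bm r\le q^2r^2/2$. Thus
\begin{equation}
|(B_0,\Pi_\infty\Phi-\Pi*\Phi)|\le c\,s_0^{-1/2}\sqrt M\,\|\Phi\|\le c\,\kappa\,\delta^{-1/2}M .
\end{equation}

{\it Fourth term.} We integrate by parts in time. Since $\int d^3r\,\langle A^{s\dagger}A^s\rangle\le cs^{-3/2}N$, we have
\[
\int d^3r\,\langle Z^\dagger Z\rangle\le c\,\delta^{1/2}nN/E^2 .
\]
The boundary terms are therefore at most $c\delta^{1/4}M/(Et)$, and $\|Z\|\le c\delta^{1/4}\sqrt M/E$.

The remaining term $(\dot B_0,Z)$ has three parts. The commutator $[B_0,T]$ contributes at most $cE\sqrt M\|Z\|$. Since $\int d^3r\,P(\bm r)^2=n$, the first term of Eq.~(\ref{comm}) contributes at most $n\|\Phi\|\,\|Z\|$. For the second term of Eq.~(\ref{comm}), we apply the Cauchy--Schwarz inequality to $P(\bm r-\bm r')\varphi_\sigma(\bm r)\Phi(\bm r')$ and $\psi_\sigma(\bm r')Z(\bm r)$. The two factors are at most $n\|\Phi\|$ and $\sqrt N\|Z\|$. Altogether,
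\begin{equation}
|(B_0,\dot Z)|\le c\Big(\frac1{Et}+1+\sqrt N\kappa\Big)\delta^{1/4}M .
\end{equation}

Under the conditions in Eq.~(\ref{sharp}), the four estimates combine to give
\begin{equation}
|(B_0,\Phi)-GM|\le c\,\tau^{1/8}|G|M .
\label{overlap}
\end{equation}

\subsection{Optimality of the bounds}

Since $\Im(1/G)=2/K_*$, we have $|G|\le K_*/2$ and $K(0)=-2\,\Im G=4|G|^2/K_*$. The first of Eqs.~(\ref{two}) gives
\begin{equation}
L=\frac{4}{K_*}\|\Phi\|^2\ge\frac{4}{K_*}\frac{|(B_0,\Phi)|^2}{M}\ge K(0)M\,(1-c\tau^{1/8}).
\end{equation}
Equation~(\ref{apriori}) implies $\|B-B_0\|^2\le\tau M$. The second of Eqs.~(\ref{two}) then gives
\begin{equation}
L\le-2\,\Im(B,\Phi)\le K(0)M+c\,\tau^{1/8}K_*M .
\end{equation}
This proves Eq.~(\ref{sharp}).

Now take $\Re\gamma=0$, so that $K(0)=K_*$. Set $t=1/E$ and let $\Im\gamma\to\infty$ at fixed $N$ and $V$. Then $\tau\to0$ and $L/(K_*M)\to1$, uniformly in $b$. Because $L\le N_h\le Y\le K_*M$, both Eq.~(\ref{upper}) and Eq.~(\ref{lower}) become equalities in this limit. The coefficient $K_*$ therefore cannot be reduced by any constant factor, for any closed-shell particle number. The condition $\sqrt N\kappa\le1$ is needed only for this calculation. The bounds themselves hold for all $N$.

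\section{Applications}
\label{sec:apps}

\subsection{Trapped gas of fermions}

Near a decaying Feshbach resonance with negligible background scattering, the magnetic field changes $\Re\gamma$ but not $\Im\gamma$ \cite{Hutson}. The bounds then apply to all field ramps with the same value of $K_*$. This includes ramps that take an ideal gas through unitarity or convert it into dimers.

Let $\nu_{\max}$ be the peak unperturbed density, and let $\tau=\int_0^tdt'\,K_*\nu_{\max}$. We can include the depletion of type 2 by inserting $dY/dt\le K_*\nu_{\max}(N_2-L)$ into Eq.~(\ref{diff}). The Cauchy--Schwarz inequality gives $L^2\le\tau(N_2L-L^2/2)$, or
\begin{equation}
\frac{N_2(t)}{N_2}\ge\frac{2-\tau}{2+\tau}.
\label{halflife}
\end{equation}
For constant $K_*\nu_{\max}$, the half-life is at least $2/(3K_*\nu_{\max})$. In a balanced uniform gas, this is two thirds of the half-life given by the rate equation with coefficient $K_*$.

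For a balanced uniform gas of equal-mass fermions at zero temperature, with $N$ atoms of each type and $k_F=(6\pi^2n)^{1/3}$, we have
\begin{equation}
\tau=\frac{8}{3\pi}\,\frac{k_F}{\Im\gamma}\,\frac{E_Ft}{\hbar}.
\end{equation}
The upper bound is most restrictive for $\Im\gamma\gtrsim k_F$. For $\Im\gamma\ll k_F$, it is informative only at times much shorter than $\hbar/E_F$. The lower bound remains useful in that regime. Any ramp that empties a fraction $f$ of the Fermi sea in time $t$ must lose a fraction $L/N\ge f^2/\tau$ of the atoms. For $t\sim\hbar/E_F$ and $f\sim1$, this is of order $\Im\gamma/k_F$. It has the same scaling as Eq.~(\ref{BH}) with the unitary-limit contact $C\sim Nk_F$. A similar trade-off between loss and duration is known for population transfer through a decaying level \cite{Yuan}.

\subsection{Correlated initial states}

Equation~(\ref{main}) holds for any initial state in which the atoms of type 1 are fermions, such as the superfluid unitary gas. Since $\sqrt{LY}\le(L+Y)/2$, it implies
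\begin{equation}
L\le Y+2X(0)
\label{general}
\end{equation}
for every choice of $P$.

Consider a uniform system that is large enough for mode sums to be replaced by integrals. Suppose the initial momentum distribution of type 1, normalized with the measure $d^3k/(2\pi)^3$, is at most $C'/k^4$. Let $P$ project on $k<k_c$. For constant $K_*$,
\[
L\le \frac{K_*tN_2\,k_c^3}{6\pi^2}+\frac{C'}{\pi^2k_c}.
\]
Minimizing over $k_c$, we find
\begin{equation}
L\le\frac{4}{3\pi^2}\,C'^{\,3/4}\Big(\frac{K_*tN_2}{2}\Big)^{1/4}.
\end{equation}
The fraction lost in a fixed time thus vanishes as $\Im\gamma\to\infty$, although the prefactor in Eq.~(\ref{BH}) diverges. This is a quantum Zeno effect, with an explicit bound that is uniform in the size of the system.

\subsection{Identical bosons and narrow resonances}

For $N$ identical bosons, we set $A=\psi\psi$, $B=\psi P\psi$, and $\mu=m/2$. We replace $g$ by $g/2$ in Eq.~(\ref{Lindblad}) and let $\hat L=N-\hat N$ count lost atoms. The commutators $[A,\hat L]=-2A$ and $[A,\hat L+\hat X]=-2B$ compensate for the factor $1/2$, so Eqs.~(\ref{two}) are unchanged. If the atoms start in a condensate $u$ that is evolved freely, then $\int d^3r\,B^\dagger B\le N^2\max|u|^2$. Hence
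\begin{equation}
L\le N^2\int_0^t\!dt'\,K_*\max_{\bm r}|u|^2,\qquad K_*=\frac{8\pi\hbar}{m\,\Im\gamma}.
\end{equation}
This includes the 2-body decay of any Efimov states formed during the evolution. It does not include recombination into deeply bound molecules, which requires separate 3-body loss terms.

The bounds on the mean loss also hold for a resonance of any width without background scattering. We replace the contact interaction by $\lambda\int d^3r\,(d^\dagger A+A^\dagger d)$, where the molecule field $d$ has decay rate $\Gamma$ and starts in its vacuum. With $\hbar=1$, the effective coupling constant at threshold has $\Im(1/g)=\Gamma/(2\lambda^2)$, so $K_*=4\lambda^2/\Gamma$. The number of decays satisfies $dL/dt=\Gamma\int d^3r\,\langle d^\dagger d\rangle$, and the atoms leave the range of $P$ at the rate $-2\lambda\,\Im\int d^3r\,\langle B^\dagger d\rangle$. These are Eqs.~(\ref{two}) with $\Phi=\lambda d$ and with the molecules counted in $X$. Equations~(\ref{upper}) and (\ref{lower}) follow as before.

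\section{Summary}
\label{sec:summary}

We have generalized the universal relation between the 2-body loss rate and the contact to Eq.~(\ref{master}), which governs the joint distribution of lost and scattered atoms. The singular pair field enters it with a definite sign, so the contact can be eliminated. For a gas that starts from a Fermi sea, a thermal ideal Fermi gas, or a condensate, the accumulated loss cannot exceed the value set by the largest 2-body rate coefficient $K_*$. Its factorial moments cannot exceed the corresponding Poisson values. There is also a lower bound in terms of the depletion, and Eq.~(\ref{general}) covers correlated initial states of fermions.

The direct calculation in Section~\ref{sec:direct} shows that the upper and lower bounds on the mean loss are attained in the zero-range theory. Two questions remain open here. We have not removed the condition $\sqrt N\kappa\le1$ from that calculation. We also have not obtained an upper bound of order $E_F/\hbar$ on the fractional loss rate for $\Im\gamma\ll k_F$.

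\begin{thebibliography}{99}
\bibitem{Tan} S.~Tan, Ann. Phys. {\bf 323}, 2952 (2008); {\bf 323}, 2971 (2008).
\bibitem{BP} E.~Braaten and L.~Platter, Phys. Rev. Lett. {\bf 100}, 205301 (2008).
\bibitem{BH} E.~Braaten and H.-W.~Hammer, arXiv:1302.5617.
\bibitem{BHL} E.~Braaten, H.-W.~Hammer, and G.~P.~Lepage, Phys. Rev. A {\bf 95}, 012708 (2017), arXiv:1607.08084.
\bibitem{He} M.~He, C.~Lv, H.-Q.~Lin, and Q.~Zhou, arXiv:2005.07861.
\bibitem{Wang} C.~Wang, C.~Liu, and Z.-Y.~Shi, arXiv:2109.11284.
\bibitem{HM} H.~Hosseinabadi and R.~Moessner, arXiv:2609.09305.
\bibitem{Mikheev} A.~N.~Mikheev, O.~Ameye, O.~Zilberberg, and J.~Maki, arXiv:2610.19083.
\bibitem{Liu} C.~Liu, Z.-Y.~Shi, and C.~Wang, arXiv:2209.10427.
\bibitem{JM} J.~Javanainen and M.~Mackie, arXiv:cond-mat/0108349.
\bibitem{ZTK} T.~Zhang, H.~Tajima, and T.~Kato, arXiv:2606.01835.
\bibitem{Miller} O.~D.~Miller {\it et al.}, Opt. Express {\bf 24}, 3329 (2016).
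\bibitem{counting} P.~Pickl, Lett. Math. Phys. {\bf 97}, 151 (2011); N.~Benedikter, M.~Porta, and B.~Schlein, Commun. Math. Phys. {\bf 331}, 1087 (2014).
\bibitem{WC} F.~Werner and Y.~Castin, Phys. Rev. A {\bf 86}, 013626 (2012), arXiv:1204.3204.
\bibitem{AW} H.~Araki and W.~Wyss, Helv. Phys. Acta {\bf 37}, 136 (1964).
\bibitem{Hutson} J.~M.~Hutson, New J. Phys. {\bf 9}, 152 (2007).
\bibitem{Yuan} H.~Yuan, C.~Koch, P.~Salamon, and D.~Tannor, arXiv:1004.4050.
\end{thebibliography}

\end{document}
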